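\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\title{Level correspondence in Grassmann duality\\ by factoring a $q$-difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the level correspondence of Dong and Wen, which relates the $K$-theoretic $I$-functions of $Gr(r,n)$ and $Gr(n-r,n)$. We split one $q$-difference operator in one variable into factors of orders $r$ and $n-r$. The extreme coefficients of one factor determine the first $I$-function, and those of the other determine the second. Comparing them with the extreme coefficients of the product proves the correspondence in all degrees, both inside the interval of levels and on its boundary.
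\end{abstract}

\tableofcontents

\section{Introduction}

Quantum $K$-theory goes back to Givental \cite{Giv} and Lee \cite{Lee}. Ruan and Zhang \cite{RZ} twisted it by powers of a determinant line bundle. The exponent, called the level, corresponds to the Chern--Simons level of a 3d $\mathcal N=2$ gauge theory.

An $I$-function depends on a presentation of the target as a quotient, so isomorphic varieties can produce very different series. The basic case, an instance of Seiberg duality, is $Gr(r,n)\cong Gr(m,n)$, where throughout
\[
0<r<n,\qquad m=n-r.
\]
Let $T=(\mathbb C^*)^n$ act on $\mathbb C^n$ with weights $\Lambda_1,\dots,\Lambda_n$, and regard $Gr(m,n)$ as a Grassmannian of the dual space. Let $L_i$ and $\tilde L_i$ be the $K$-theoretic Chern roots of the tautological bundles $\cS_r$ and $\cS_m$. Write $(y;q)_k=\prod_{t=0}^{k-1}(1-q^ty)$ and $(y;q)_{-k}=1/(q^{-k}y;q)_k$ for $k\ge0$. The degree $d$ coefficients of the two $I$-functions are \cite{Wen,DW}
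\begin{align}
I^{Gr(r,n),E_r,l}_{T,d}
&=\sum_{d_1+\dots+d_r=d}\ \prod_{i\ne j}(qL_i/L_j;q)_{d_i-d_j}
\prod_{i=1}^r\frac{\bigl(L_i^{d_i}q^{\binom{d_i}2}\bigr)^l}{\prod_{k=1}^n(qL_i/\Lambda_k;q)_{d_i}},\label{I1}\\
I^{Gr(m,n),E_m^\vee,-l}_{T,d}
&=\sum_{d_1+\dots+d_m=d}\ \prod_{i\ne j}(q\tilde L_i/\tilde L_j;q)_{d_i-d_j}
\prod_{i=1}^m\frac{\bigl(\tilde L_i^{d_i}q^{\binom{d_i+1}2}\bigr)^{-l}}{\prod_{k=1}^n(q\tilde L_i\Lambda_k;q)_{d_i}}.\label{I2}
\end{align}
Here all $d_i\ge0$, and $E_r$, $E_m$ are the standard representations of $GL_r$, $GL_m$. Our aim is a simpler proof of the main theorem of Dong and Wen \cite{DW}.

\begin{Theorem}[Level Correspondence]\label{main}
Identify the localized equivariant $K$-groups of the two Grassmannians by duality. The following hold for every $d\ge0$.
\begin{itemize}
\item If $1-r\le l\le m-1$, then
\[
I^{Gr(r,n),E_r,l}_{T,d}=I^{Gr(m,n),E_m^\vee,-l}_{T,d}.
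\]
\item If $l=m$, then
\[
I^{Gr(r,n),E_r,l}_{T,d}=\sum_{s=0}^d
\frac{(-1)^{ms}}{(q;q)_s\,q^{s(d-s+m)}(\det\cS_m)^s}\,I^{Gr(m,n),E_m^\vee,-l}_{T,d-s}.
\]
\item If $l=-r$, then
\[
I^{Gr(m,n),E_m^\vee,-l}_{T,d}=\sum_{s=0}^d
\frac{(-1)^{rs}}{(q;q)_s\,q^{s(d-s)}(\det\cS_r)^s}\,I^{Gr(r,n),E_r,l}_{T,d-s}.
\]
\end{itemize}
\end{Theorem}

At the fixed points of $T$, the theorem turns into $q$-Pochhammer symbol identities in the field $\mathbb K=\mathbb C(q,x_1,\dots,x_n)$. Let $\{1,\dots,n\}=I\sqcup J$ with $|I|=r$, and put $x_I=\prod_{i\in I}x_i$, $x_J=\prod_{j\in J}x_j$. Define
\begin{equation}\label{defA}
A_d(x,I,l)=\sum_{\substack{\vec d\in\mathbb Z_{\ge0}^I\\ |\vec d|=d}}
\frac{\prod_{i\in I}\bigl(x_i^{d_i}q^{\binom{d_i}2}\bigr)^l}
{\prod_{i,j\in I}(q^{d_i-d_j+1}x_i/x_j;q)_{d_j}\ \prod_{i\in I,\,j\notin I}(qx_i/x_j;q)_{d_i}},
\end{equation}
where $|\vec d|=\sum_i d_i$. With $x^{-1}=(x_1^{-1},\dots,x_n^{-1})$, abbreviate
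\[
A_d=A_d(x,I,l),\qquad B_d=q^{-ld}A_d(x^{-1},J,-l),\qquad
\alpha=(-1)^rx_I^{-1},\qquad \beta=(-q)^{-m}x_J.
\]

\begin{Proposition}\label{prop}
For every $d\ge0$,
\begin{align}
A_d&=B_d&&\text{if }-r<l<m,\label{inside}\\
A_d&=\sum_{s=0}^d\frac{\beta^s}{(q;q)_s\,q^{s(d-s)}}\,B_{d-s}&&\text{if }l=m,\label{top}\\
B_d&=\sum_{s=0}^d\frac{\alpha^s}{(q;q)_s\,q^{s(d-s)}}\,A_{d-s}&&\text{if }l=-r.\label{bottom}
\end{align}
\end{Proposition}

There are several earlier routes to these identities. Dong and Wen evaluate a $d$-fold contour integral by iterated residues, and reach the boundary levels by adding a variable and taking limits. Such integrals also underlie the vortex wall-crossing formula of Hwang, Yi and Yoshida \cite{HYY}, which Yoshida \cite{Yos} matched with Kajihara's Euler transformation \cite{Kaj}. Rosengren \cite{Ros} proves the balanced form of that transformation by induction from a multiple summation formula, and Ohkawa and Shiraishi \cite{OS} treat such transformations by geometric wall-crossing. Givental and Yan \cite{GY,Yan} explain level correspondence through stable map theory. The most elementary earlier route we know is that of Kajihara and Noumi \cite{KN}. They expand a Cauchy determinant into a sum over subsets, specialize the variables along progressions, identify the surviving subsets, and extend from discrete to arbitrary parameters. The identities above then require a degeneration of those parameters.

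Our proof needs no integrals, auxiliary parameters or limits, and assumes no $q$-series identity. It rests on the operator
\begin{equation}\label{M}
M=\prod_{j\in J}(1-x_j^{-1}\sigma)\prod_{i\in I}(1-x_i\sigma^{-1})+z\sigma^l,
\qquad \sigma z=qz\sigma .
\end{equation}
The factorization visible at $z=0$ lifts to a factorization $M=UV$. The extreme coefficients of $V$ determine all the $A_d$. Grassmann duality amounts to taking the adjoint of $M$, so the extreme coefficients of $U$ determine all the $B_d$. This also accounts for the interval of levels: $-r<l<m$ says that $z\sigma^l$ lies strictly between the extreme powers $\sigma^{-r}$ and $\sigma^m$ in \eqref{M}.

Subsection \ref{s:proof} contains the main argument and proves \eqref{inside}. Subsection \ref{s:ex} illustrates it, and subsection \ref{s:bd} reads off \eqref{top} and \eqref{bottom} from the same equation. Section \ref{s:geo} deduces Theorem \ref{main}.

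\section*{Acknowledgements}

Several ingredients are due to others. Lemma \ref{cas} is, up to normalization, the Casoratian formula of Kimura, Li and Yan \cite[\S2.2.1]{KLY}, a $K$-theoretic form of the Hori--Vafa formula proved in \cite{BCK}. The product manipulation behind it is standard and also occurs in \cite{KN,GY}; we include a proof. Lemma \ref{fac} is Hensel lifting, and Lemma \ref{abel} is the difference analogue of Abel's formula for a Wronskian. Beukers and Jouhet \cite{BJ} use the adjoint of a hypergeometric operator to obtain bilinear duality relations. Tarasov and Uvarov \cite{TU,Uva} use the adjoint of a left factor of an operator to study dualities of Gaudin models. What we have not seen elsewhere is the derivation of the level correspondence from the extreme terms of one factorization.

\section{The $q$-Pochhammer symbol identities}

\subsection{Proof of the identities}\label{s:proof}

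We work with the formal power series
\[
\cA(z)=\sum_{d\ge0}q^{\binom d2}A_dz^d,\qquad
\cB(z)=\sum_{d\ge0}q^{\binom d2}B_dz^d,
\]
both of which have constant term $1$. Let $\cD$ be the ring of finite sums $\sum_{a\in\mathbb Z}g_a(z)\sigma^a$ with $g_a\in\mathbb K[[z]]$, subject to $\sigma g(z)=g(qz)\sigma$. For $i\in I$ we introduce a symbol $e_i$, and let $\cD$ act on $\mathbb K[[z]]e_i$ by $\sigma\bigl(f(z)e_i\bigr)=x_if(qz)e_i$. Put
\[
p_+(w)=\prod_{j\in J}(1-w/x_j),\qquad p_-(w)=\prod_{i\in I}(1-x_i/w),\qquad p=p_+p_-,
\]
so that $M=p(\sigma)+z\sigma^l$. As the $x_i$ are independent variables,
\begin{equation}\label{gen}
p_+(q^kx_i)\ne0\qquad(i\in I,\ k\ge0).
\end{equation}
For $i\in I$ define
\[
f_i(z)=\sum_{k\ge0}c_i(k)z^k,\qquad c_i(k)=\prod_{t=1}^k\frac{-(q^{t-1}x_i)^l}{p(q^tx_i)}.
\]
We have $p(x_i)=0$, and $p(q^kx_i)c_i(k)+(q^{k-1}x_i)^lc_i(k-1)=0$ for $k\ge1$. Thus $M(f_ie_i)=0$.

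\begin{Lemma}\label{cas}
Let $W(z)=\det\bigl(x_i^{-a}f_i(q^{-a}z)\bigr)_{1\le a\le r,\ i\in I}$. Then $W(0)\ne0$ and $\cA(z)=W(z)/W(0)$.
\end{Lemma}

\begin{proof}
By multilinearity, $W(z)=\sum_{\vec d}z^{|\vec d|}\det\bigl((q^{d_i}x_i)^{-a}\bigr)\prod_ic_i(d_i)$. These are Vandermonde determinants, so $W(0)\ne0$ and
\[
\frac{W(z)}{W(0)}=\sum_{\vec d}z^{|\vec d|}\prod_{i\in I}q^{-d_i}c_i(d_i)
\prod_{\substack{i,j\in I\\ i<j}}\frac{q^{-d_i}-q^{-d_j}x_i/x_j}{1-x_i/x_j}.
\]
We compare this with \eqref{defA} term by term. The factors containing $l$ or an $x_j$ with $j\in J$ already agree. Of the others, an index $i\in I$ contributes, with $a=d_i$,
\[
\frac{(-q)^{-a}}{\prod_{t=1}^a(1-q^{-t})}=\frac{q^{\binom a2}}{(q;q)_a}.
\]
A pair $i<j$ in $I$ contributes, with $a=d_i$, $b=d_j$ and $y=x_i/x_j$,
\[
\frac{q^{-a}-q^{-b}y}{(1-y)\prod_{t=1}^a(1-q^{-t}/y)\prod_{t=1}^b(1-q^{-t}y)}
=\frac{q^{ab}}{(q^{a-b+1}y;q)_b\,(q^{b-a+1}/y;q)_a}.
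\]
Indeed, substituting $1-q^k/y=-(q^k/y)(1-q^{-k}y)$ turns each side into
\[
\frac{(-y)^aq^{\binom a2}(1-q^{a-b}y)}{\prod_{k=-b}^a(1-q^ky)}.
\]
The lemma follows because $\sum_i\binom{d_i}2+\sum_{i<j}d_id_j=\binom{|\vec d|}2$.
\end{proof}

\begin{Lemma}\label{fac}
If $-r\le l\le m$, there is a factorization $M=UV$ in $\cD$ with
\begin{equation}\label{shape}
U=\sum_{b=0}^m\sigma^bu_b(z)\equiv p_+(\sigma),\qquad
V=\sum_{a=0}^rv_a(z)\sigma^{-a}\equiv p_-(\sigma)\pmod z.
\end{equation}
\end{Lemma}

\begin{proof}
We seek $U=\sum_kz^kU_k(\sigma)$ and $V=\sum_kz^kV_k(\sigma)$, where $U_0=p_+$, $V_0=p_-$, and $U_k(w)$, $w^rV_k(w)$ are polynomials of degrees at most $m$, $r$. At order $z^k$ with $k\ge1$, the equation $UV=M$, multiplied by $w^r$, reads
\[
U_k(w)\prod_{i\in I}(w-x_i)+p_+(q^kw)\,w^rV_k(w)
=\delta_{k,1}w^{l+r}-\sum_{0<t<k}U_{k-t}(q^tw)\,w^rV_t(w).
\]
By induction and the bounds on $l$, the right side is a known polynomial of degree at most $n$. By \eqref{gen} and interpolation, we can choose $w^rV_k$ of degree less than $r$ so that the equation holds at the $r$ points $w=x_i$. Division by $\prod_{i\in I}(w-x_i)$ then gives $U_k$, of degree at most $m$.
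\end{proof}

\begin{Lemma}\label{abel}
For any factorization $M=UV$ of the form \eqref{shape},
\begin{equation}\label{ratioA}
\frac{\cA(qz)}{\cA(z)}=(-1)^rx_I^{-1}\,\frac{v_r(z)}{v_0(z)}.
\end{equation}
\end{Lemma}

\begin{proof}
The operator $U$ multiplies the lowest term $cz^ke_i$ of a nonzero series by $p_+(q^kx_i)\ne0$, so it is injective on $\mathbb K[[z]]e_i$. Hence $M(f_ie_i)=0$ forces $V(f_ie_i)=0$ for all $i\in I$. In other words, the row vectors $F_a=\bigl(x_i^{-a}f_i(q^{-a}z)\bigr)_{i\in I}$ satisfy $v_0F_0+\dots+v_rF_r=0$. Since $v_0(0)=1$, we can solve for $F_0$ and obtain
\[
x_IW(qz)=\det(F_0,\dots,F_{r-1})=(-1)^r\frac{v_r}{v_0}\det(F_1,\dots,F_r)=(-1)^r\frac{v_r}{v_0}\,W(z).
\]
Now apply Lemma \ref{cas}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}, first part]
Let $-r\le l\le m$, and factor $M=UV$ by Lemma \ref{fac}. The adjoint $(g(z)\sigma^a)^*=\sigma^{-a}g(z)$ reverses products in $\cD$, and
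\[
M^*=\prod_{i\in I}(1-x_i\sigma)\prod_{j\in J}(1-x_j^{-1}\sigma^{-1})+q^{-l}z\,\sigma^{-l}.
\]
This is \eqref{M} with $(x,I,l,z)$ replaced by $(x^{-1},J,-l,q^{-l}z)$. The same replacement turns $\cA(z)$ into $\cB(z)$. Moreover,
\[
M^*=V^*U^*=\Bigl(\sum_{a=0}^r\sigma^av_a\Bigr)\Bigl(\sum_{b=0}^mu_b\sigma^{-b}\Bigr)
\]
has the form \eqref{shape} for the new data. So Lemma \ref{abel} also gives
\begin{equation}\label{ratioB}
\frac{\cB(qz)}{\cB(z)}=(-1)^mx_J\,\frac{u_m(z)}{u_0(z)}.
\end{equation}
The terms of $UV$ of lowest and highest degree in $\sigma$ are $u_0v_r\sigma^{-r}$ and $\sigma^mu_mv_0$. Comparing with \eqref{M}, and using $z\sigma^m=\sigma^mq^{-m}z$, we find
\[
u_0v_r=(-1)^rx_I+\delta_{l,-r}\,z,\qquad
u_mv_0=(-1)^mx_J^{-1}+\delta_{l,m}\,q^{-m}z.
\]
Put $H=\cA/\cB$, so that $H(0)=1$. Dividing \eqref{ratioA} by \eqref{ratioB} yields
\begin{equation}\label{key}
\frac{H(qz)}{H(z)}=\frac{1+\delta_{l,-r}\,\alpha z}{1+\delta_{l,m}\,\beta z}.
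\end{equation}
If $-r<l<m$, then $H(qz)=H(z)$. As $q$ is an indeterminate, $H=1$, which is \eqref{inside}.
\end{proof}

\subsection{An example}\label{s:ex}

\begin{Example}
Take $n=3$, $I=\{1\}$ and $l=0$, and put $\kappa=1/p_+(qx_1)$. The first step of Lemma \ref{fac} gives
\[
V_1(w)=\frac{\kappa x_1}{w},\qquad U_1(w)=\frac{w-\kappa x_1p_+(qw)}{w-x_1}.
\]
Here $U_1$ has degree one and constant term $\kappa$. Hence, modulo $z^2$,
\[
v_0=1,\qquad v_1=-x_1(1-\kappa z),\qquad u_0=1+\kappa z,\qquad u_2=\frac1{x_2x_3}.
\]
Both \eqref{ratioA} and \eqref{ratioB} equal $1-\kappa z$ to this order, so $(1-q)B_1=(1-q)A_1=\kappa$. Written out, this is the partial fraction expansion
\[
\frac1{(1-x_2/x_3)(1-qx_1/x_2)}+\frac1{(1-x_3/x_2)(1-qx_1/x_3)}
=\frac1{(1-qx_1/x_2)(1-qx_1/x_3)}.
\]
\end{Example}

\subsection{The boundary levels}\label{s:bd}

\begin{proof}[Proof of Proposition \ref{prop}, second part]
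Suppose that $G=\sum_sG_sz^s$ satisfies $G_0=1$ and $G(z)=(1+\gamma z)G(qz)$. Then $(1-q^s)G_s=\gamma q^{s-1}G_{s-1}$, so
\[
G_s=\frac{q^{\binom s2}\gamma^s}{(q;q)_s}.
\]
By \eqref{key}, this applies to $G=\cA/\cB$ with $\gamma=\beta$ when $l=m$, and to $G=\cB/\cA$ with $\gamma=\alpha$ when $l=-r$. Take the coefficient of $z^d$ in $\cA=G\cB$ and in $\cB=G\cA$, respectively. Since $\binom d2=\binom s2+\binom{d-s}2+s(d-s)$, we obtain \eqref{top} and \eqref{bottom}.
\end{proof}

\begin{Remark}
The argument applies equally when $\sigma^l$ is replaced by any $\rho(\sigma)=\sum_{a=-r}^m\rho_a\sigma^a$ with constant coefficients. The level factors become $\prod_{t=0}^{d_i-1}\rho(q^tx_i)$ in $A_d$ and $\prod_{t=1}^{d_j}\rho(q^{-t}x_j)$ in $B_d$, and the right side of \eqref{key} becomes $(1+\rho_{-r}\alpha z)/(1+\rho_m\beta z)$. Up to notation, this is Kajihara's Euler transformation \cite{Kaj}. It is not used below.
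\end{Remark}

\section{$K$-theoretic $I$-functions with level structure}\label{s:geo}

\subsection{Definitions}

For a representation $R$ of the gauge group, the level $l$ structure of \cite{RZ} twists the virtual structure sheaf of the quasimap space by $(\det R^\bullet\pi_*\mathcal R)^{-l}$. Here $\pi$ is the universal curve and $\mathcal R$ is the bundle on it associated with $R$. The resulting $I$-function is a series $\sum_dI_{T,d}Q^d$. For Grassmannians its coefficients are the sums \eqref{I1} and \eqref{I2}, which come from the abelian/non-abelian correspondence \cite{Wen}. As in \cite{DW}, Theorem \ref{main} is a statement about these explicit classes.

Set $x_i=\Lambda_i$. The classes lie in the localized group $K_T(X)\otimes_{K_T(\mathrm{pt})}\mathbb K$, where $X$ is either Grassmannian. We use the localization theorem \cite{Tho} in the following form: if $X$ is a smooth projective $T$-variety with finitely many fixed points, then restriction to the fixed points is an isomorphism
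\[
K_T(X)\otimes_{K_T(\mathrm{pt})}\mathbb K\ \xrightarrow{\ \sim\ }\ \bigoplus_{X^T}\mathbb K .
\]

The fixed points of $Gr(r,n)$ are the coordinate subspaces $\mathbb C^I$ with $|I|=r$. Duality sends a subspace to its annihilator, so it sends $\mathbb C^I$ to the span of the dual basis vectors indexed by $J$. At this pair of points, $\cS_r$ has weights $x_i$ ($i\in I$) and $\cS_m$ has weights $x_j^{-1}$ ($j\in J$).

\subsection{Proof of the level correspondence}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to check the three relations at each fixed point. Cancelling common factors gives
\[
\frac{(qy;q)_{a-b}}{(qy;q)_a}=\frac1{(q^{a-b+1}y;q)_b}\qquad(a,b\ge0).
\]
Apply this with $y=x_i/x_j$, $a=d_i$, $b=d_j$ for all $i,j\in I$. It shows that \eqref{I1} restricts at $\mathbb C^I$ to $A_d$. In the same way, using $\binom{d_j+1}2=\binom{d_j}2+d_j$, the class \eqref{I2} restricts at the dual point to $q^{-ld}A_d(x^{-1},J,-l)=B_d$. Finally, $(-1)^r(\det\cS_r)^{-1}$ restricts to $\alpha$, and $(-q)^{-m}(\det\cS_m)^{-1}$ restricts to $\beta$. The three relations therefore restrict to \eqref{inside}, \eqref{top} and \eqref{bottom}.
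\end{proof}

\end{document}
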